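\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathbf{M}}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\pf}{pf}
\DeclareMathOperator{\polar}{polar}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Almost commuting unitaries and time reversal]
{Almost commuting unitaries and time reversal, one skeleton at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Loring and S\o rensen proved that almost commuting symmetric unitary
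matrices are near commuting symmetric unitaries, that the same holds for
self-dual unitaries with trivial Pfaffian-Bott index, and that parallel
statements hold for the sphere. We give a short proof of these four
theorems, together with their complex versions.

A single construction moves a representation of a cell complex to the next
lower skeleton. After two applications only finitely many projections
remain. The tools are linear algebra, the Gelfand transform and Hopf's
degree theorem. Lin's theorem and its real and self-dual forms are not
assumed, and come out as special cases.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Soft spheres and soft tori}

Two systems of relations on $n$-by-$n$ complex matrices concern us, one for
triples and one for pairs:
\[
\boxed{\mathcal{S}_\delta\quad
\begin{array}[t]{c}
H_r^*=H_r\\
\|[H_r,H_s]\|\le\delta\\
\|H_1^2+H_2^2+H_3^2-I\|\le\delta
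\end{array}}
\qquad
\boxed{\mathcal{T}_\delta\quad
\begin{array}[t]{c}
U_r^*U_r=I\\
\|[U_1,U_2]\|\le\delta
\end{array}}
\]
All norms are operator norms. The problem is to decide when a solution with
$\delta$ small is near a solution with $\delta=0$, uniformly in $n$.

This can fail \cite{Voi}, and an integer, the Bott index, is the only
obstruction. That was shown in \cite{Lor} for the sphere and in
\cite{ELP,GL} for the torus. Loring and S\o rensen \cite{LS} solved the
problem for matrices that respect a time-reversal symmetry. Our purpose is
to give a much shorter, self-contained proof of their theorems.

\subsection{Three kinds of matrices}

We treat three cases together.
\begin{itemize}
\item[(C)] No symmetry is imposed.
\item[(R)] We set $A^\tau=A^{\mathrm T}$, $T\xi=\overline\xi$ and
$\kappa=1$.
\item[(H)] The size $n$ is even. With
$Z=\left[\begin{smallmatrix}0&I\\-I&0\end{smallmatrix}\right]$ we set
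$A^\tau=-ZA^{\mathrm T}Z$, $T\xi=-Z\overline\xi$ and $\kappa=-1$.
\end{itemize}
In (R) and (H) the map $T$ is antiunitary, and
\[
T^2=\kappa I,\qquad A^\tau=TA^*T^{-1}.
\]
Call $A$ \emph{structured} if $A^\tau=A$. This means symmetric in (R) and
self-dual in (H). In (C) every matrix counts as structured.

The operation $\tau$ is a linear isometry that commutes with $*$ and
reverses products. So the structured matrices form a subspace closed under
adjoints, anticommutators and products of commuting elements. Any function
of a normal structured matrix is structured. So is the polar part
\[
\polar(A)=A(A^*A)^{-1/2}=(AA^*)^{-1/2}A
\]
of an invertible structured matrix.

\subsection{Earlier proofs}

The known arguments rest on Lin's theorem about two almost commuting
Hermitian matrices \cite{Lin}, or on the machinery behind it. The proof in
\cite{LS} uses the real and self-dual forms of that theorem and the
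semiprojectivity of real $C^*$-algebras of functions on graphs, both from
\cite{LSdisk}. It adds structured diagonalizations, a density argument in
compact Lie groups, and push-outs of extensions following \cite{ELP}. More
recently, rates for almost commuting unitaries were found in
\cite{DHK,Her}, starting from the quantitative Lin theorem of \cite{KS}.
Herrera \cite{Her} also gives a symmetry-preserving reduction of the torus
to the sphere, with the result for the sphere as input.

The geometry behind our proof is inherited. Friis and R\o rdam \cite{FR}
punch holes in a spectrum by polar decomposition, and then cut the
remaining graph. Passing from the sphere to the cylinder is the method of
\cite{Lor,HL1,LS}, which \cite[\S4]{LS} traces back to Lin. Replacing
points in $2$-cells by circles and retracting onto a graph is the plan of
\cite{ELP,LS}.

The simplification comes from two observations. First, the angular
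coordinate on the cylinder can be read off from one block of a Hermitian
unitary, with the index entering through the dimension of one eigenspace.
Second, the angular coordinates of different cells, once multiplied by
cutoff functions, are orthogonal. They generate a commutative algebra, and
the retraction can be written down on its spectrum. This works for edges
just as it does for $2$-cells, so no separate theory is needed for graphs
or for the disk.

\subsection{The indices}\label{sub:index}

We recall the invariants used in \cite{HL1,HL2,LS}. Consider Hermitian
matrices of size $2n$,
\begin{equation}\label{eq:S}
S=\begin{bmatrix}a&b\\b^*&-d\end{bmatrix},\qquad
S_0=\begin{bmatrix}I&0\\0&-I\end{bmatrix}.
\end{equation}
In (C) every such $S$ is called \emph{admissible}. In (R) and (H) we require
$b^\tau=b$ and $d=a^\tau$. This says that $S$ anticommutes with the
antiunitary $J(\xi,\eta)=(T\eta,-T\xi)$.

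In (H) we have $J^2=I$, so $\C^{2n}$ has an orthonormal basis fixed by $J$.
In that basis admissible matrices are purely imaginary and antisymmetric.
The ratio of Pfaffians
\[
\pf(S)=\Pf(S)/\Pf(S_0)
\]
is real and independent of the basis. Since $n$ is even,
$\pf(S)^2=\det S$ and $\pf(-S)=\pf(S)$.

\begin{defn}
An invertible admissible matrix $S$ is \emph{trivial} in case (C) if its
signature is zero, and in case (H) if $\pf(S)>0$. In case (R) it is always
called trivial.
\end{defn}

Triviality is preserved along paths of invertible admissible matrices. In
particular it passes from $S$ to $\polar(S)$, which is admissible because it
is an odd real function of $S$. It also passes from $S$ to $-S$.

For structured Hermitian matrices $H_r$, the matrix
\[
B(H)=\begin{bmatrix}H_3&H_1+iH_2\\H_1-iH_2&-H_3\end{bmatrix}
\]
is admissible. If $H$ satisfies $\mathcal S_\delta$ with $\delta$ small,
then $B(H)^2$ is near $I$. The \emph{Bott index} is half the signature of
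$B(H)$, and in (H) the \emph{Pfaffian-Bott index} is the sign of
$\pf(B(H))$. This normalization agrees with \cite{LS}; see the proof of
Theorem 3.4 there.

For the torus, fix real continuous functions $f_1,f_2,f_3$ on the circle
with $f_1^2+f_2^2+f_3^2=1$ and $f_2f_3=0$, such that
\begin{equation}\label{eq:G}
G(w_1,w_2)=\bigl(f_1(w_2),\ f_2(w_2)+f_3(w_2)\re w_1,\ f_3(w_2)\im w_1\bigr)
\end{equation}
is a map $\mathbb T^2\to S^2$ of degree $\pm1$. Any such choice will do.
Given structured unitaries $U_1,U_2$, put
\begin{equation}\label{eq:H}
\begin{aligned}
H_1&=f_1(U_2),\\
H_2&=f_2(U_2)+\tfrac12\{f_3(U_2),\re U_1\},\\
H_3&=\tfrac12\{f_3(U_2),\im U_1\},
\end{aligned}
\end{equation}
where braces denote the anticommutator. These are structured and Hermitian,
and they nearly satisfy $\mathcal S_0$ when $\|[U_1,U_2]\|$ is small. We
write $B(U)$ for the resulting $B(H)$. Its indices are the indices of $U$.

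\subsection{Main theorems}

Each statement holds in all three cases. The triviality hypothesis means
that the Bott index is $0$ in (C) and that the Pfaffian-Bott index is $1$
in (H). In (R) it is no restriction.

\begin{thm}[{\cite[Theorems 1.1--1.3]{LS}}]\label{thm:sphere}
Given $\epsilon>0$, some $\delta>0$ has the following property for all $n$.
If $H$ is a structured solution of $\mathcal S_\delta$ and $B(H)$ is
trivial, then $\mathcal S_0$ has a structured solution $K$ with
$\max_r\|K_r-H_r\|\le\epsilon$.
\end{thm}

\begin{thm}[{\cite[Theorems 1.4--1.6]{LS}}]\label{thm:torus}
Given $\epsilon>0$, some $\delta>0$ has the following property for all $n$.
If $U$ is a structured solution of $\mathcal T_\delta$ and $B(U)$ is
trivial, then $\mathcal T_0$ has a structured solution $V$ with
$\max_r\|V_r-U_r\|\le\epsilon$.
\end{thm}

The one topological result we quote is Hopf's theorem \cite[\S7]{Mil}: two
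maps from a closed connected oriented surface to $S^2$ are homotopic if they
have the same degree.

\section{The polar part of a corner}

The next lemma is the only place where the value of an index matters. Its
ingredients are familiar from the study of two projections, here
$\frac12(I+S)$ and $\frac12(I+S_0)$; see \cite{Hal,ASS}, and \cite{KK} for
the role of time reversal. The link between the sign of a Pfaffian and the
parity of a kernel is also classical; compare \cite{CPS}.

\begin{lem}\label{lem:corner}
Suppose $S$, written as in \eqref{eq:S}, is admissible and trivial, and
$S^2=I$. Then there is a structured unitary $u$ with
\[
b=u|b|,\qquad au=ud.
\]
\end{lem}

\begin{proof}
The equation $S^2=I$ reads
\[
bb^*=I-a^2,\qquad b^*b=I-d^2,\qquad ab=bd.
\]
Put $E_\pm=\ker(a\mp I)$ and $E'_\pm=\ker(d\mp I)$, so that
$\ker b^*=E_+\oplus E_-$ and $\ker b=E'_+\oplus E'_-$. The partial isometry
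in the polar decomposition of $b$ is
\[
v=b\,\gamma(b^*b)=\gamma(bb^*)\,b,
\]
where $\gamma(0)=0$ and $\gamma(s)=s^{-1/2}$ for $s>0$. It maps
$L'=(\ker b)^\perp$ unitarily onto $L=(\ker b^*)^\perp$, and $av=vd$ because
$d$ commutes with $b^*b$. It is therefore enough to find a structured
unitary that agrees with $v$ on $L'$ and carries $E'_\pm$ onto $E_\pm$.

\emph{Case} (C). The spaces $\ker b$ and $\ker b^*$ have equal dimension.
The restrictions $a|_L$ and $d|_{L'}$ have equal trace, so
\[
0=\tr S=(\dim E_+-\dim E_-)-(\dim E'_+-\dim E'_-).
\]
Hence $\dim E_\pm=\dim E'_\pm$, and the unitary exists.

\emph{Cases} (R) \emph{and} (H). Now $d=TaT^{-1}$, so $TE_\pm=E'_\pm$ and
$TL=L'$. From $b^\tau=b$ and the two formulas for $v$ we get $v^\tau=v$,
that is, $TvT^{-1}=v^*$. Thus $(vT)^2=\kappa vv^*$, and $vT$ restricts to an
antiunitary on $L$ with square $\kappa$.

Suppose that $E_+$ and $E_-$ also carry antiunitaries with square $\kappa$.
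Let $T'$ be the direct sum of the three, and put $u=T'T^{-1}$. This unitary
agrees with $v$ on $L'$ and carries $E'_\pm$ onto $E_\pm$. It is structured,
since
\[
u^\tau=T\,(TT'^{-1})\,T^{-1}=\kappa T'^{-1}T^{-1}=u.
\]

A finite-dimensional Hilbert space always has an antiunitary with square
$1$, which settles (R). It has one with square $-1$ exactly when its
dimension is even. So in (H) both $n$ and $\dim L$ are even, and it remains
only to show that $\dim E_-$ is even.

Let $S_s=(1-s)S_0+sS$. Since $S_0S+SS_0=2\diag(a,d)$,
\[
S_s^2=(1-2s)^2I+2s(1-s)\diag(I+a,I+d).
\]
The matrices $a$ and $d$ have the same eigenvalues
$\lambda_1,\dots,\lambda_n\in[-1,1]$. So the real polynomial $p(s)=\pf(S_s)$
satisfies
\[
p(s)^4=\det(S_s^2)=\prod_{j=1}^n\bigl((1-2s)^2+2s(1-s)(1+\lambda_j)\bigr)^2.
\]
A factor with $\lambda_j>-1$ is positive on $[0,1]$, and a factor with
$\lambda_j=-1$ equals $(1-2s)^4$. Therefore $p$ vanishes to order exactly
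$\dim E_-$ at $s=\frac12$, and has no other zero in $[0,1]$. As $p(0)=1$ and
$p(1)>0$, that order is even.
\end{proof}

\section{Angular coordinates}

\subsection{Sequences of matrices}

Fix one of the three cases and a sequence of sizes $n_m$, and let
\[
Q=\prod_m\M_{n_m}(\C)\Big/\bigoplus_m\M_{n_m}(\C)
\]
be the algebra of bounded sequences modulo null sequences. Finitely many
terms of a sequence can always be ignored. The operation $\tau$ acts
termwise, so we may speak of structured elements of $Q$. By averaging, a
structured element lifts to a sequence of structured matrices, Hermitian if
the element is Hermitian.

A \emph{representation} of a compact space $X$ will mean a unital
$*$-homomorphism $\varphi\colon C(X)\to Q$ all of whose values are
structured. Given a continuous map $F\colon X\to S^2\subset\R^3$, lift its
coordinates $\varphi(F_r)$ to structured Hermitian matrices $H_{m,r}$. Then
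$\|B(H_m)^2-I\|\to0$. We say that $F$ is \emph{trivial for $\varphi$} if
$B(H_m)$ is trivial for all large $m$.

\begin{lem}\label{lem:homotopy}
Whether $F$ is trivial for $\varphi$ does not depend on the lifts, and
depends only on the homotopy class of $F$. If $F$ is trivial for $\varphi$,
so is $-F$.
\end{lem}

\begin{proof}
Suppose $\sup_X|F-F'|<1$, and take any lifts $H_m$ and $H'_m$. We have
$\|B(x)\|=|x|$ for $x\in\R^3$, so $\limsup\|B(H_m)-B(H'_m)\|<1$. Also
$\|B(H_m)^{-1}\|\to1$. For large $m$ the segment from $B(H_m)$ to $B(H'_m)$
therefore consists of invertible admissible matrices. Taking $F'=F$ shows
that the lifts do not matter, and any homotopy breaks into finitely many
such steps. The last claim holds because $B(-H)=-B(H)$.
\end{proof}

\subsection{The circle and the sphere}

For $k=1,2$ write points of $S^k$ as $(z,t)$ with $|z|^2+t^2=1$. Here $t$ is
real, while $z$ is real if $k=1$ and $z=x_1+ix_2$ if $k=2$. The function
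$z/|z|$ is undefined at the two poles. We now find a substitute for it in
$Q$.

\begin{prop}\label{prop:angle}
Let $\varphi$ be a representation of $X$ and let $F=(z,t)\colon X\to S^k$ be
continuous, with $k\in\{1,2\}$. If $k=2$, assume that $F$ is trivial for
$\varphi$. Then there is a structured unitary $u\in Q$, Hermitian if $k=1$,
that commutes with $\varphi(g\circ F)$ for all $g\in C(S^k)$ and satisfies
\[
\varphi(z)=u\,\varphi(|z|).
\]
\end{prop}

\begin{proof}
It suffices to obtain this equation with $u$ commuting with $\varphi(t)$.
For then $u$ commutes with $\varphi(|z|)=(1-\varphi(t)^2)^{1/2}$, hence with
$\varphi(z)$ and its adjoint, and these coordinates generate $C(S^k)$.

Suppose $k=2$. For large $m$ the matrix $S_m=\polar(B(H_m))$ is admissible
and trivial, with $S_m^2=I$. Also $\|S_m-B(H_m)\|\to0$. So its blocks $a_m$
and $d_m$ both lift $\varphi(t)$, and $b_m$ lifts $\varphi(z)$. The
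unitaries $u_m$ from Lemma~\ref{lem:corner} define the required $u$.

Suppose $k=1$. Lift the unitary $\varphi(t+iz)$ to structured matrices and
take polar parts, to get a lift by structured unitaries $W_m$. Let $u_m$ be
$1$ on the eigenspaces of $W_m$ whose eigenvalue has nonnegative imaginary
part, and $-1$ on the others. Then $u_m$ is a structured Hermitian unitary
that commutes with $\re W_m$, and $\im W_m=u_m|\im W_m|$. Again the $u_m$
define $u$.
\end{proof}

\section{From a complex to its skeleton}

A \emph{collapse map} is a continuous map $F\colon X\to S^k$ that restricts
to a homeomorphism over the complement of the south pole $(0,-1)$. We call a
representation $\varphi$ of $X$ \emph{unobstructed} if every collapse map
$X\to S^2$ is trivial for $\varphi$.

For a function $f$ on a finite CW complex, let $\osc(f)$ be the largest
diameter of the image under $f$ of a closed cell.

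\begin{prop}\label{prop:skeleton}
Let $X$ be a finite CW complex of dimension at most $k\in\{1,2\}$, with
$(k-1)$-skeleton $X'$. Let $\varphi$ be a representation of $X$, assumed
unobstructed if $k=2$. Then there is a representation $\psi$ of $X'$ with
\[
\|\psi(f|_{X'})-\varphi(f)\|\le\osc(f)\qquad(f\in C(X)).
\]
\end{prop}

\begin{proof}
For each open $k$-cell $e$, with characteristic map $\chi_e\colon D^k\to X$,
define a collapse map $F_e=(z_e,t_e)\colon X\to S^k$ by
\[
F_e(\chi_e(s\zeta))=(\zeta\sin\pi s,\ \cos\pi s)
\qquad(0\le s\le1,\ \zeta\in S^{k-1})
\]
and $F_e=(0,-1)$ off $e$. Let $u_e$ be the unitary that
Proposition~\ref{prop:angle} provides for $F_e$. The function
$\beta_e=1+t_e$ is positive on $e$ and zero elsewhere. Put
\[
c_e=u_e\varphi(\beta_e)=\varphi(\beta_e)u_e.
\]
This element is normal and structured, and is Hermitian if $k=1$.

For $f\in C(X)$ the product $\beta_ef$ vanishes off $e$, so it is a
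continuous function of $F_e$. Hence
\[
c_e\varphi(f)=u_e\varphi(\beta_ef)=\varphi(f\beta_e)u_e=\varphi(f)c_e.
\]
For $e\ne e'$ we have $\beta_e\beta_{e'}=0$, so the product of $c_e$ or
$c_e^*$ with $c_{e'}$ or $c_{e'}^*$ is zero. Thus the $c_e$ and
$\varphi(C(X))$ generate a commutative $C^*$-subalgebra of $Q$, and all its
elements are structured. Identify it with $C(Y)$. Then $\varphi(f)=f\circ q$
for a continuous map $q\colon Y\to X$, and as functions on $Y$,
\begin{equation}\label{eq:c}
|c_e|=\beta_e\circ q,\qquad c_e\cdot(|z_e|\circ q)=(\beta_ez_e)\circ q.
\end{equation}

Define $q'\colon Y\to X'$ by
\[
q'(y)=\begin{cases}
q(y)&\text{if }q(y)\in X',\\
\chi_e\bigl(c_e(y)/|c_e(y)|\bigr)&\text{if }q(y)\in e.
\end{cases}
\]
By the first equation in \eqref{eq:c}, this is well defined and is
continuous on each open set $q^{-1}(e)$. By the second, if
$q(y)=\chi_e(s\zeta)$ with $0<s<1$, then $q'(y)=\chi_e(\zeta)$. Let $O$ be
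$X$ with the centers $\chi_e(0)$ removed. We have just seen that on the open
set $q^{-1}(O)$, the map $q'$ is $q$ followed by the radial retraction
$O\to X'$. These open sets cover $Y$, so $q'$ is continuous.

Set $\psi(g)=g\circ q'\in C(Y)\subset Q$. The estimate holds because $q(y)$
and $q'(y)$ always lie in a common closed cell.
\end{proof}

\section{Lifting in two dimensions}

\begin{thm}\label{thm:lift}
Let $\varphi$ be an unobstructed representation of a finite CW complex $X$
of dimension at most two. Then there are unital $*$-homomorphisms
$\rho_m\colon C(X)\to\M_{n_m}(\C)$ with structured values such that
$(\rho_m(f))_m$ lifts $\varphi(f)$ for every $f\in C(X)$.
\end{thm}

\begin{proof}
Apply Proposition~\ref{prop:skeleton} with $k=2$ and then with $k=1$. We get
a representation $\theta$ of the vertex set $X^0=\{y_1,\dots,y_N\}$ with
\[
\|\theta(f|_{X^0})-\varphi(f)\|\le2\osc(f).
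\]
Lift the image under $\theta$ of the function $y_j\mapsto j$ to structured
Hermitian matrices $A_m$. Since $\prod_j(A_m-jI)\to0$, for large $m$ the
spectrum of $A_m$ lies within $\frac14$ of $\{1,\dots,N\}$. Let $P_{m,j}$ be
the spectral projection of $A_m$ for $[j-\frac14,j+\frac14]$. These
projections are structured, are mutually orthogonal, and sum to $I$. By
continuous functional calculus, $(P_{m,j})_m$ lifts $\theta(1_{\{y_j\}})$.
So the homomorphisms
\[
f\mapsto\sum_jf(y_j)P_{m,j}
\]
lift $\varphi(f)$ to within $2\osc(f)$.

We may subdivide $X$ to make its cells as small as we like. For the sphere
and torus, take a fine triangulation. In general, triangulate each disk
$D^2$ finely and cut the edges of $X$ into short pieces, including among the
cut points the images of the boundary vertices.

Now take a dense sequence $g_1,g_2,\dots$ in $C(X)$, and lifts $(a_{m,i})_m$
of $\varphi(g_i)$. The preceding construction gives, for each $l$, unital
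homomorphisms $\rho^l_m$ with structured values and an integer $M_l$ such
that
\[
\|\rho^l_m(g_i)-a_{m,i}\|<1/l\qquad(i\le l,\ m\ge M_l).
\]
Arrange that $M_1<M_2<\cdots$, and put $\rho_m=\rho_m^l$ for
$M_l\le m<M_{l+1}$. For $m<M_1$ use a point evaluation. The resulting
homomorphism into $Q$ agrees with $\varphi$ on every $g_i$, so it equals
$\varphi$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:sphere} and \ref{thm:torus}]
If either theorem fails for some $\epsilon$, there is a sequence of
counterexamples $H_m$ or $U_m$ with $\delta\to0$. In $Q$ they define
commuting normal structured elements that satisfy the relations exactly.
Functional calculus gives a representation $\varphi$ of $X=S^2$ or
$X=\mathbb T^2$.

Let $G\colon X\to S^2$ be the identity for the sphere, and the map
\eqref{eq:G} for the torus. The coordinates $\varphi(G_r)$ are lifted by the
$H_{m,r}$ in the first case, and by the matrices \eqref{eq:H} in the second.
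So by hypothesis $G$ is trivial for $\varphi$.

A collapse map $X\to S^2$ has degree $\pm1$. By Hopf's theorem it is
homotopic to $G$ or to $-G$, so it is trivial for $\varphi$ by
Lemma~\ref{lem:homotopy}. Thus $\varphi$ is unobstructed, and
Theorem~\ref{thm:lift} supplies lifts $\rho_m$. Applying $\rho_m$ to the
coordinate functions of $X$ gives structured solutions of $\mathcal S_0$ or
$\mathcal T_0$ whose distance from $H_m$ or $U_m$ tends to zero. This is a
contradiction.
\end{proof}

\section{Discussion}

Theorem~\ref{thm:lift} contains the general lifting result
\cite[Theorem 6.2]{LS}. The hypothesis $K_{-2}(\varphi)=0$ made there passes
to the representation $g\mapsto\varphi(g\circ F)$ of $S^2$, for any $F$. As
noted at the start of the proof of \cite[Theorem 4.2]{LS}, this makes the
indices trivial for large $m$.

It also contains Lin's theorem, along with the real and self-dual matrix
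versions in \cite{LSdisk}. Two sequences of structured Hermitian
contractions whose commutators tend to zero give a representation of the
square. Every map from the square to $S^2$ is homotopic to the constant map
at the north pole, for which $B(H_m)=S_0$. So the representation is
unobstructed, and it lifts.

Like the proof in \cite{LS}, ours argues by contradiction and gives no rate
for $\delta$ in terms of $\epsilon$.

\end{document}
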